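# First-order separation beyond ω-regular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable whether two ωBS-regular languages can be separated by a first-order sentence. This covers all languages definable in weak monadic second-order logic with the unbounding quantifier, and extends the theorem of Place and Zeitoun for ω-regular languages. The algorithm saturates a family of subsets of a stabilisation semigroup under an operation that accounts both for groups and for large counter values. The covering problem is decided in the same way. In contrast, first-order separation of a deterministic context-free language from a regular language is undecidable.

*Keywords:* separation, first-order logic, ωBS-regular languages, unbounding quantifier, stabilisation semigroups.

## 1 Introduction

This paper concerns first-order logic (FO) on infinite words, and input languages given by automata with counters. Our main result is the following.

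**Theorem 1.** *Given ωBS-automata for two languages $K$ and $L$, one can decide whether some FO-sentence is true on $K$ and false on $L$. Moreover:*

- *when the answer is 'yes', such a sentence can be computed;*
- *when the answer is 'no', one can compute from any $k$ descriptions of a word of $K$ and a word of $L$ that agree on all sentences of quantifier depth $k$.*

The ωBS-regular languages of Bojańczyk and Colcombet [4] extend the ω-regular ones by requirements such as "the response times are bounded" and "the response times tend to infinity". They effectively include the languages definable in weak monadic second-order logic with the unbounding quantifier (WMSO+U), by [3, Theorem 3.2 and the proof of Theorem 2.1] and the closure properties in [4]. Since FO is equivalent to linear temporal logic, Theorem 1 decides whether two such specifications can be told apart by a temporal formula. To our knowledge this was previously unknown, even for the ωB-regular or the ωS-regular languages alone.

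The difficulty is that a separator may exploit the counter conditions although it cannot express them. For instance, blocks whose lengths tend to infinity are eventually longer than any constant. Each choice of constant gives ω-regular approximations of the inputs, but no bound on the useful constant is apparent. We avoid this choice by constructing one FO-definable approximation of the automata that is valid for all thresholds at once.

**Related work.** For regular languages of finite words, FO-separation is decidable by the results of Henckell [9] and Almeida [1]; see also [8]. Place and Zeitoun [13] gave an inductive proof in the style of Wilke [18], and treated ω-regular languages. Colcombet, van Gool and Morvan [6] treated regular languages of countable ordinal words. Our Lemma 9 uses their approximants and their form of the induction for finite words. The merge operation and the invariant are different here, and they rely on Colcombet's stabilisation semigroups [5].

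For non-regular inputs, Skrzypczak [15] proved that disjoint ωB-regular languages, and likewise disjoint ωS-regular languages, have an ω-regular separator. Such a separator need not be first-order. Separation is also known to be decidable for Büchi VASS with ω-regular separators [2], and for context-free languages with piecewise testable separators [7]. Regular separation of two context-free languages is undecidable [16], and so is FO-separation of two visibly pushdown languages [11]. We show that FO-separation is undecidable even when one of the two inputs is regular.

**Structure of the document.** Section 2 introduces the automata and the algebra, and Section 3 presents the algorithm. Its two answers are justified in Sections 4 and 5. Section 6 treats covering and context-free inputs, and Section 7 concludes.

## 2 Preliminaries

### 2.1 Automata with counters

An *ωBS-automaton* [4] over a finite alphabet $\Sigma$ is a nondeterministic finite automaton with an initial state and finitely many counters, each of type B or S. A transition reads a letter and, for each counter, increments it, resets it, or leaves it unchanged.

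The resets of a counter cut a run into *segments*. The *value* of a segment is its number of increments. An infinite run from the initial state is *accepting* if:

- every counter is reset infinitely often;
- the segment values of each B-counter are bounded;
- the segment values of each S-counter tend to infinity.

We fix finitely many automata $\mathcal A_j$, with disjoint sets of states and disjoint sets of counters. The unions of these sets are $Q$ and $C$. A transition of $\mathcal A_j$ leaves the counters of the other automata unchanged.

### 2.2 Profiles and stabilisation

The *record* of a nonempty finite run consists of its two end states and the following entries for each counter.

- If the counter is not reset, there is one entry: the number $t$ of increments.
- Otherwise there is a triple $(l,m,r)$. Here $l$ counts the increments before the first reset, and $r$ those after the last reset. The entry $m$ combines the values of the segments between consecutive resets. It is their maximum for type B (0 if there are none), and their minimum for type S ($\infty$ if there are none).

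Write $\sqcup$ for max or min according to the type of the counter. Under concatenation of runs, the entries compose as follows:

$$t\cdot t'=t+t',\qquad t\cdot(l,m,r)=(t+l,m,r),\qquad (l,m,r)\cdot t=(l,m,r+t),$$
$$(l,m,r)\cdot(l',m',r')=(l,\ m\sqcup(r+l')\sqcup m',\ r').$$

A *profile* has the same form as a record, with entries in $\{0,1,\infty\}$. The entry $1$ stands for "positive but small", and $\infty$ for "large". Profiles are multiplied by the same formulas, with $+$ read as max. The product is a new zero element $\bot$ when the states do not fit. This gives a finite semigroup $M$. The record of a single transition is a profile.

For an idempotent $e$, define $e^\sharp$ by changing $1$ to $\infty$ at every counter that has no reset in $e$. Put $\bot^\sharp=\bot$. Note that $ee^\sharp=e^\sharp=e^\sharp e$.

Order the entries by the single strict relation $\infty\sqsubset1$. Compare profiles entry by entry when they have the same states and reset the same counters. Then $M$ is a *stabilisation semigroup* [5]. This means that the product and $\sharp$ are monotone, that $(e^\sharp)^\sharp=e^\sharp\sqsubseteq e$, and that

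$$(xy)^\sharp=x(yx)^\sharp y\quad\text{whenever $xy$ and $yx$ are idempotent.}$$

Only the last identity needs comment. The idempotents $xy$ and $yx$ are both $\bot$ or both different from $\bot$. In the latter case, consider a counter. If neither $x$ nor $y$ resets it, both sides equal $\max(x,y)^\sharp$. Otherwise $\sharp$ has no effect on it, and $xy=x(yx)y$.

Let $H\ge2$. An *$H$-computation* over $u\in M^+$ is an ordered tree labelled by $M$ whose leaves spell $u$. Each inner node is of one of three kinds:

- it has two children, and its label is their product;
- it has between $2$ and $H$ children, all labelled by one idempotent $e$, and its label is $e$;
- it has more than $H$ children, all labelled by one idempotent $e$, and its label is $e^\sharp$.

The *value* of the computation is the label of its root. If the product of $u$ is not $\bot$, the value is a profile with the same end states as that product.

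**Proposition 2** (Colcombet [5, Theorem 3.3]). *For every $H$, every nonempty word over a finite stabilisation semigroup $M$ has an $H$-computation of height at most $3|M|$.*

A run *$(H,H')$-matches* a profile $x$, where $H,H'\ge1$, if they have the same end states, reset the same counters, and each entry $n$ of the record satisfies:

$$n=0\ \text{ where $x$ has }0,\qquad 1\le n\le H'\ \text{ where $x$ has }1,\qquad n\ge H\ \text{ where $x$ has }\infty.$$

**Lemma 3.** *Let $\pi=\pi_1\cdots\pi_n$ be a run in which each $\pi_i$ $(H,H')$-matches $x_i$.*

1. *The run $\pi$ $(H,nH')$-matches $x_1\cdots x_n$.*
2. *If all $x_i$ equal an idempotent $e$ and $n\ge H$, then $\pi$ $(H,2H')$-matches $e^\sharp$.*

*Consequently, if an $H$-computation over the transition profiles of a run has height at most $h$, then the run $(H,H^h)$-matches its value.*

*Proof.* The relation between entries is preserved by max and by min. It is preserved by a sum of $p$ entries if $H'$ is replaced by $pH'$. Each entry of the record of $\pi$ is a maximum or minimum of sums of at most $n$ entries. This gives (1).

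For (2), a counter that is reset involves only sums of at most two entries, and $e^n=e$. For a counter that is not reset, the total is $0$ if the entry of $e$ is $0$, and is at least $H$ otherwise.

The last statement follows by induction on the height, since a transition $(H,1)$-matches its own profile. ∎

### 2.3 First-order logic

Formulas use the order on positions and one predicate for each letter. Write $u\equiv_k v$ if $u$ and $v$ satisfy the same sentences of quantifier depth at most $k$. We use the following standard facts; see [14].

- The relation $\equiv_k$ has finitely many classes, each FO-definable.
- It is preserved by finite and infinite concatenation.
- We have $u^n\equiv_k u^{n+1}$ for $n\ge2^k$.

A map from a set of words to a finite set is *FO-definable* if each of its fibres is.

## 3 The algorithm

### 3.1 The saturation construction

Let $\mathcal P$ be the set of subsets of $M\setminus\{\bot\}$. It is a semigroup under $XY=\{xy: x\in X,\ y\in Y\}\setminus\{\bot\}$.

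A *term over $X$* is built from elements of $X$ using products, and $\sharp$ on subterms whose value is idempotent. Its *size* is its number of leaves if it contains no $\sharp$, and is infinite otherwise.

**Definition.** The *merge* $X^\natural$ is the set of profiles which, for every $m$, are the value of some term over $X$ of size at least $m$.

Thus $X^\natural$ collects the outcomes of a long iteration of $X$. It forgets the exact number of iterations, and also whether the counters regard that number as small or large.

**Lemma 4.** *The set $X^\natural$ is computable from $X$, and:*

1. *$X^n\subseteq X^\natural$ for all $n\ge|\mathcal P|$;*
2. *$XX^\natural=X^\natural=X^\natural X$;*
3. *every value other than $\bot$ of a term over $X^\natural$ belongs to $X^\natural$.*

*Proof.* The sequence $(X^n)$ is periodic from $n=|\mathcal P|$ on. This gives (1). It also shows that $X^\natural$ consists of $\bigcup_{n\ge|\mathcal P|}X^n$ together with the values, other than $\bot$, of terms containing $\sharp$. Both sets are computable by finite closure. Item (3) follows by substituting terms into terms.

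For (2), the inclusion $XX^\natural\subseteq X^\natural$ is clear. Conversely, use associativity and $e^\sharp=ee^\sharp$ to rewrite a term of size at least $m+1$, without changing its value, as $x\cdot E$ with $x\in X$ and $E$ of size at least $m$. By finiteness, one choice of $x$ and of the value of $E$ works for infinitely many $m$. The other equality is symmetric. ∎

For $\mathcal X\subseteq\mathcal P$, let $\langle\mathcal X\rangle$ be the closure of $\mathcal X$ under product and merge. Let $\sigma(a)$ be the set of profiles of the transitions that read $a$. The *saturation* is

$$\mathrm{Sat}=\langle\{\sigma(a):a\in\Sigma\}\rangle.$$

### 3.2 The algorithm

A *good loop* of $\mathcal A_j$ at a state $q$ is a profile from $q$ to $q$ in which every counter of $\mathcal A_j$ has a triple $(l,m,r)$ such that:

- for type B, none of $l,m,r$ is $\infty$;
- for type S, $m=\infty$ and $\max(l,r)=\infty$.

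A pair $(X,Y)\in\mathcal P^2$ is *accepting for $\mathcal A_j$* if, for some state $q$, the set $X$ contains a profile from the initial state of $\mathcal A_j$ to $q$, and $Y$ contains a good loop of $\mathcal A_j$ at $q$.

On input $\mathcal A_1,\mathcal A_2$, the algorithm proceeds as follows.

1. Compute $\mathrm{Sat}$.
2. Answer 'no' if some pair in $\mathrm{Sat}^2$ is accepting for both automata. Otherwise answer 'yes'.

The decision takes time polynomial in the input size and in $2^{|M|}$, where $|M|\le 30^{|C|}|Q|^2+1$.

**Example.** Consider words $a^{n_1}ba^{n_2}b\cdots$. Let $J$ require the $n_i$ to be even and bounded. Let $K$ require them to be odd and to tend to infinity. Each language has an automaton that keeps the parity in its state, increments on $a$, and resets on $b$.

Put $Y=\sigma(a)^\natural\sigma(b)$. An even power of $a$ contributes to $Y$ a good loop $(1,0,0)$ for $J$. A term of the form $(aa)^\sharp a$ contributes a good loop $(\infty,\infty,0)$ for $K$. So $(Y,Y)$ is accepting for both automata, and the answer is 'no', although an ω-regular separator exists.

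In contrast, $K$ is separated from $\{(ab)^\omega\}$ by "the factor $aa$ occurs". This separation would be lost if the counter values were ignored.

## 4 When the answer is 'no'

We first realise all profiles in a saturated set on indistinguishable words. It is essential that the upper bound $H'$ below does not depend on $H$.

**Lemma 5.** *For every $k$ and every $X\in\mathrm{Sat}$, there are a word $w_X\in\Sigma^+$ and a number $H'$ with the following property. For all $x\in X$ and $H\ge1$, some run on a word $\equiv_k w_X$ $(H,H')$-matches $x$. The construction is effective.*

*Proof.* We use induction on the construction of $X$. For $\sigma(a)$, take $w_X=a$ and $H'=1$. For $XY$, take $w_Xw_Y$ and apply Lemma 3(1).

For $X^\natural$, take $w_X^{2^k}$. Given $x\in X^\natural$, fix a term over $X$ of size at least $2^k$ with value $x$. No subterm has value $\bot$. For each subterm $E$ and each $H$, we construct a run that $(H,H'_E)$-matches the value of $E$, with $H'_E$ independent of $H$.

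- At a leaf, use the induction hypothesis for $X$.
- At a product, concatenate the two runs and use Lemma 3(1).
- At $E^\sharp$, concatenate $\max(H,2^k)$ copies of the run for $E$ and use Lemma 3(2). The copies fit together because an idempotent profile has equal end states.

The run obtained for $x$ reads a concatenation of at least $2^k$ words, each $\equiv_k w_X$. Its label is therefore $\equiv_k w_X^{2^k}$. Let $H'$ be the largest of the bounds obtained for the finitely many $x$. ∎

**Proposition 6.** *If $(X,Y)\in\mathrm{Sat}^2$ is accepting for $\mathcal A_j$, then for every $k$ the automaton $\mathcal A_j$ accepts a word $\equiv_k w_Xw_Y^\omega$.*

*Proof.* Take $x\in X$ and a good loop $y\in Y$ as in the definition of an accepting pair. Lemma 5 gives a run $\pi_0$ matching $x$. For each $H\ge1$, it also gives a run $\pi_H$ that $(H,H')$-matches $y$. The run $\pi_0\pi_1\pi_2\cdots$ starts in the initial state and reads a word $\equiv_k w_Xw_Y^\omega$.

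Each $\pi_H$ with $H\ge1$ resets every counter of $\mathcal A_j$. So, with finitely many exceptions, every segment lies between two resets of some $\pi_H$, or joins the last reset of $\pi_H$ to the first reset of $\pi_{H+1}$. Since $y$ is good, its value is at most $2H'$ for a B-counter, and at least $H$ for an S-counter. Hence the run is accepting. ∎

If the algorithm answers 'no', Proposition 6 gives $\equiv_k$-equivalent words of $K$ and $L$ for every $k$. They are described by the computable sequences $(\pi_H)$. In particular, no separator exists.

## 5 When the answer is 'yes'

### 5.1 Approximants for computations

Let $\mathcal X\subseteq\mathcal P$, regarded as an alphabet. A *selection* from a word $X_1\cdots X_n$ is a word $x_1\cdots x_n$ with $x_i\in X_i$ whose product is not $\bot$.

**Definition.** An *approximant* on $D\subseteq\mathcal X^+$ is an FO-definable map $\rho:D\to\mathcal P$ for which there is a number $h$ with the following property. For every $w\in D$, every selection $u$ from $w$, and every $H\ge2$, some $H$-computation over $u$ of height at most $h$ has its value in $\rho(w)$.

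Neither $\rho$ nor $h$ depends on $H$. This will let us choose the threshold after seeing an accepting run.

**Lemma 7.**

1. *Approximants on $D$ and $D'$ yield an approximant on $D\cup D'$. They also yield one on $DD'$, whose values are products of their values.*
2. *Suppose that $D$ is FO-definable and that an FO-formula cuts each $w\in D$ into blocks $w_1,\dots,w_m\in D_0$. Let $\tau:D_0\to\mathcal Y$ be an approximant, and let $\rho$ be an approximant on $\mathcal Y^+$. Then $w\mapsto\rho(\tau(w_1)\cdots\tau(w_m))$ is an approximant on $D$.*

*Proof.* For a union, use the first map that applies. For a concatenation, cut at the leftmost position giving a factorisation in $DD'$, and multiply the two values. The two computations are joined by a binary node.

For (2), definability follows by letting the formulas for $\rho$ quantify over first positions of blocks, and relativising the formulas for $\tau$ to blocks. Now write a selection as $u_1\cdots u_m$ along the blocks. Choose $H$-computations over the $u_i$ with values $y_i\in\tau(w_i)$. Computations preserve end states, so $y_1\cdots y_m$ is a selection from $\tau(w_1)\cdots\tau(w_m)$. Take the $H$-computation over it provided by $\rho$, and graft the earlier computations onto its leaves. The height bounds add. ∎

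### 5.2 Construction of approximants

**Lemma 8.** *For $X\in\mathcal P$, there is an approximant on $\{X\}^+$ whose values are powers of $X$ or $X^\natural$.*

*Proof.* Send the word of length $n$ to $X^n$ if $n<|\mathcal P|$, and to $X^\natural$ otherwise. This map is FO-definable. For short words, use binary nodes only.

For long words, use Proposition 2. If the computation has no node of the third kind, its value lies in $X^n\subseteq X^\natural$. Otherwise its value is that of a term over $X$ containing $\sharp$, and again lies in $X^\natural$. ∎

The next proof follows the three-case induction of [6] for finite words.

**Lemma 9.** *For every nonempty $\mathcal X\subseteq\mathcal P$, one can construct an approximant $\mathcal X^+\to\langle\mathcal X\rangle$.*

*Proof.* Put $\mathcal S=\langle\mathcal X\rangle$. We use lexicographic induction on $(|\mathcal S|,|\mathcal X|)$. Lemma 8 covers $|\mathcal X|=1$, so assume $|\mathcal X|\ge2$.

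*First case: $X\mathcal S\ne\mathcal S$ for some $X\in\mathcal X$.* The set $X\mathcal S$ is closed under product. It is closed under merge because $(XY)^\natural=XY(XY)^\natural$ by Lemma 4(2). Hence $\langle X\mathcal S\rangle=X\mathcal S$ is smaller than $\mathcal S$, and induction gives an approximant on $(X\mathcal S)^+$.

Induction also gives an approximant on $\mathcal Y^+$, where $\mathcal Y=\mathcal X\setminus\{X\}$. By Lemmas 8 and 7(1), there is an approximant on $\{X\}^+\mathcal Y^+$. Its values lie in $X\mathcal S$, since $X^\natural=XX^\natural$.

Cut a word of $(\{X\}^+\mathcal Y^+)^+$ wherever a letter of $\mathcal Y$ is followed by $X$. Lemma 7(2) then gives an approximant on this language.

Finally, every word of $\mathcal X^+$ is a concatenation of factors from $\mathcal Y^+$, $(\{X\}^+\mathcal Y^+)^+$ and $\{X\}^+$, in this order, some of which may be absent. Lemma 7(1) completes this case.

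*Second case: $\mathcal SX\ne\mathcal S$ for some $X\in\mathcal X$.* This case is symmetric.

*Third case: $X\mathcal S=\mathcal S=\mathcal SX$ for all $X\in\mathcal X$.* Multiplication by $X$, on either side, permutes the finite set $\mathcal S$. Hence $\mathcal S$ has an identity element $I$, and each $X\in\mathcal X$ has arbitrarily high powers equal to $I$. Lemma 4 gives

$$I\subseteq X^\natural\qquad\text{and}\qquad X=XI\subseteq XX^\natural=X^\natural .$$

Write $\mathcal X=\{X_1,\dots,X_m\}$, and put $Y=X_1^\natural\cdots X_m^\natural$ and $Z=Y^\natural$. Both sets belong to $\mathcal S$. The displayed inclusions show that $Y$ contains $I$ and every $X_i$. For large $n$ we get

$$Y=YI^{n-1}\subseteq Y^n\subseteq Z.$$

So every selection is a word over $Z$. By Lemma 4(3), every computation over it has its value in $Z$. By Proposition 2, the constant map with value $Z$ is an approximant. ∎

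### 5.3 Construction of the separator

Apply Lemma 9 to $\{\sigma(a):a\in\Sigma\}$ and compose with $\sigma$. This gives an FO-definable map $\rho:\Sigma^+\to\mathrm{Sat}$ and a height bound $h$. The transition profiles of a run on $w$ form a selection from $\sigma(w)$. Therefore Lemma 3 yields:

> $(\ast)$ For every $H\ge2$, every run on $w\in\Sigma^+$ $(H,H^h)$-matches some profile in $\rho(w)$.

Choose $k$ such that $\rho$ is constant on $\equiv_k$-classes. These classes form a finite semigroup. A pair of classes $(s,e)$ is *linked* if $se=s$ and $ee=e$ in this semigroup. Write $se^\omega$ for the set of words $u_0u_1u_2\cdots$ with $u_0\in s$ and $u_i\in e$ for $i\ge1$. By Ramsey's theorem, every infinite word belongs to $se^\omega$ for some linked pair.

The next lemma is classical; see [17].

**Lemma 10.** *For every linked pair $(s,e)$, the language $se^\omega$ is effectively FO-definable.*

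*Proof.* Let $[i,j)$ denote the class of the factor from position $i$ up to, but excluding, position $j$. We claim that a word is in $se^\omega$ exactly when there is an $i$ with $[0,i)=s$ and there are infinitely many $j>i$ such that

$$[i,j)=e\qquad\text{and}\qquad [i,l)=[j,l)\ \text{ for some }l>j.$$

This condition is first-order, and it is clearly necessary. Conversely, the equality $[i,l)=[j,l)$ persists when $l$ increases. We can therefore choose $j_1<j_2<\cdots$ among these positions with $[j_n,j_{n+1})=[i,j_{n+1})=e$. Cutting at $i,j_1,j_2,\dots$ gives the required factorisation. ∎

**Lemma 11.** *If $(s,e)$ is linked and $\mathcal A_j$ accepts a word of $se^\omega$, then $(\rho(s),\rho(e))$ is accepting for $\mathcal A_j$.*

*Proof.* Fix an accepting run and a factorisation $u_0u_1\cdots$ of its label witnessing membership in $se^\omega$. Call the boundaries between these factors *cuts*. Choose $H\ge2$ larger than every segment value of every B-counter of $\mathcal A_j$.

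Colour each cut by the current state and by the set of S-counters whose current value exceeds $H^h$. There are finitely many colours. We can therefore choose two cuts of the same colour such that:

- every S-segment not completed before the first cut has value greater than $2H^h$;
- every counter of $\mathcal A_j$ is reset between the two cuts.

Let $q$ be their common state. The run before the first cut reads a word of $s$. By $(\ast)$, the set $\rho(s)$ contains a profile from the initial state to $q$.

The run $\pi$ between the cuts reads a word of $e$. By $(\ast)$, it $(H,H^h)$-matches some $y\in\rho(e)$. We check that $y$ is a good loop at $q$.

For a B-counter, all entries of the record of $\pi$ are less than $H$. Hence none of the corresponding entries of $y$ is $\infty$.

For an S-counter, let $(l,m,r)$ be its triple in the record of $\pi$. Then $m>H^h$. If the counter belongs to the common colour, then $r>H^h$. Otherwise its value at the first cut is at most $H^h$. The segment containing that cut has value greater than $2H^h$, so $l>H^h$. An entry greater than $H^h$ can only match $\infty$, so $y$ is good. ∎

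**Proposition 12.** *If no pair in $\mathrm{Sat}^2$ is accepting for all the automata $\mathcal A_j$, then one can construct FO-definable languages $T_j\supseteq L(\mathcal A_j)$ with empty intersection.*

*Proof.* Let $T_j$ be the complement of the union of the sets $se^\omega$, taken over the linked pairs for which $(\rho(s),\rho(e))$ is not accepting for $\mathcal A_j$. It is FO-definable by Lemma 10, and it contains $L(\mathcal A_j)$ by Lemma 11.

Every infinite word lies in $se^\omega$ for some linked pair. By hypothesis, $(\rho(s),\rho(e))$ is not accepting for some $\mathcal A_j$. The word is then outside $T_j$. ∎

When the algorithm answers 'yes', the language $T_1$ contains $K$ and is disjoint from $L$. Together with Section 4, this proves Theorem 1.

## 6 Related problems

The *covering problem* asks, given $L,K_1,\dots,K_n$, whether there are FO-definable languages $C_i$ with $L\subseteq\bigcup_iC_i$ and $C_i\cap K_i=\varnothing$ for all $i$.

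**Proposition 13.** *FO-covering is decidable for ωBS-regular languages.*

*Proof.* Run the construction with all $n+1$ automata. If no pair is accepting for all of them, apply Proposition 12 and let $C_i$ be the complement of the language $T_i\supseteq K_i$.

Otherwise, for every $k$, Proposition 6 gives pairwise $\equiv_k$-equivalent words, one in each input language. Any $C_i$ of quantifier depth at most $k$ that contains the word from $L$ then meets $K_i$. So no cover exists. ∎

The counters cannot be replaced by a stack, even in only one of the inputs. We prove this on finite words. The reduction is from Turing machine mortality, which Kuperberg [12] used for definability in positive first-order logic.

**Proposition 14.** *It is undecidable whether a given deterministic context-free language is FO-separable from the set of words with an odd number of occurrences of a designated letter $\diamond$.*

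*Proof.* A Turing machine is *mortal* if it halts from every configuration, with arbitrary infinite tape contents. Mortality is undecidable [10]. Encode configurations on finite tapes as words, with the state written before the scanned cell. Write $x\vdash y$ for a step that stays on the tape. By compactness, the machine is mortal exactly when the lengths of $\vdash$-chains are bounded.

Add a copy $\bar x$ of each configuration by marking its state. Let $x\to\bar x$, and let $x\to y$ and $\bar x\to y$ whenever $x\vdash y$. The lengths of $\to$-chains are again bounded exactly when the machine is mortal.

A *block* is a word $[x,x']=x\,\#\,x'^{\,\mathrm{rev}}\diamond$, where $x,x'$ are configurations, possibly marked. Let $K$ consist of the nonempty concatenations of words

$$[x,x'][y,y']\qquad\text{with } x'\to y\text{ and }x\to y'.$$

A deterministic pushdown automaton recognises $K$ by pushing the first block of each pair and comparing it with the second. We show that $K$ is separable from the odd words exactly when the machine is mortal.

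*Suppose that the machine is not mortal.* Fix $k$, and abbreviate $[x,x]$ to $[x]$. A sufficiently long $\vdash$-chain contains two configurations whose blocks are $\equiv_k$-equivalent. Inserting a marked configuration if necessary, we obtain a chain $z_0\to\cdots\to z_\ell$ with $\ell$ odd and $[z_0]\equiv_k[z_\ell]$. Put

$$W=[z_0]\cdots[z_{\ell-1}],\qquad V=[z_0]\cdots[z_\ell]\,[z_1]\cdots[z_{\ell-1}].$$

Then $V\in K$ and $V\equiv_kW^2$. Hence the word $V^{2^k}\in K$ is $\equiv_k$-equivalent to $W^{2^{k+1}+1}$, which has an odd number of letters $\diamond$. So no separator exists.

*Suppose that the machine is mortal.* Choose $n$ such that no $\to$-chain has $n$ steps. The *$r$-view* of a configuration consists of its state and the cells within distance $r$ of the head, with tape ends recorded. Write $x\rightsquigarrow y$ if some step $\tilde x\to\tilde y$ has the same $n$-views as $x$ and $y$.

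For $r\ge1$, an $r$-view determines the available moves. Together with a move, it determines the next $(r-1)$-view. By induction, a $\rightsquigarrow$-chain of $n$ steps would therefore give a $\to$-chain of $n$ steps. So no such chain exists.

Call an occurrence of $\diamond$ a *break* if it is the last letter, or if it lies between blocks $[x,x']$ and $[y,y']$ for which $x'\rightsquigarrow y$ or $x\rightsquigarrow y'$ fails. This property is FO-definable, since there are finitely many $n$-views.

In a word of $K$, only even-numbered occurrences of $\diamond$ are breaks. Moreover, any $n$ consecutive occurrences include a break, since otherwise their adjacent blocks would give a $\rightsquigarrow$-chain of $n$ steps. Thus every word of $K$ satisfies the following FO-definable condition:

> The last letter is a break. Before each break, the number of other occurrences of $\diamond$ since the previous break, or since the start, is odd and less than $n$.

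This condition forces an even number of occurrences of $\diamond$, so it is a separator. ∎

## 7 Conclusion

First-order separation and covering remain decidable when ω-regular inputs are extended by boundedness and divergence conditions. The proof rests on an FO-definable approximation that is valid for every counter threshold simultaneously. A deterministic stack in one input already makes separation undecidable.

We have not determined the exact complexity of Theorem 1. Our decision procedure is exponential in the number of states and doubly exponential in the number of counters. Separation of ωBS-regular languages by fragments of FO is another natural question.

## References

1. J. Almeida. Some algorithmic problems for pseudovarieties. *Publ. Math. Debrecen* 54, 1999.
2. P. Baumann, R. Meyer, G. Zetzsche. Regular separability in Büchi VASS. STACS 2023.
3. M. Bojańczyk. Weak MSO with the unbounding quantifier. STACS 2009.
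4. M. Bojańczyk, T. Colcombet. Boundedness in languages of infinite words. *Log. Methods Comput. Sci.* 13(4), 2017.
5. T. Colcombet. Regular cost functions, part I: logic and algebra over words. *Log. Methods Comput. Sci.* 9(3), 2013.
6. T. Colcombet, S. van Gool, R. Morvan. First-order separation over countable ordinals. FoSSaCS 2022.
7. W. Czerwiński, W. Martens, L. van Rooijen, M. Zeitoun, G. Zetzsche. A characterization for decidable separability by piecewise testable languages. *Discrete Math. Theor. Comput. Sci.* 19(4), 2017.
8. S. van Gool, B. Steinberg. Merge decompositions, two-sided Krohn–Rhodes, and aperiodic pointlikes. *Canad. Math. Bull.* 62, 2019.
9. K. Henckell. Pointlike sets: the finest aperiodic cover of a finite semigroup. *J. Pure Appl. Algebra* 55, 1988.
10. P. K. Hooper. The undecidability of the Turing machine immortality problem. *J. Symb. Logic* 31, 1966.
11. E. Kopczyński. Invisible pushdown languages. LICS 2016.
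12. D. Kuperberg. Positive first-order logic on words. LICS 2021.
13. T. Place, M. Zeitoun. Separating regular languages with first-order logic. *Log. Methods Comput. Sci.* 12(1), 2016.
14. J. G. Rosenstein. *Linear Orderings*. Academic Press, 1982.
15. M. Skrzypczak. Separation property for ωB- and ωS-regular languages. *Log. Methods Comput. Sci.* 10(1), 2014.
16. T. G. Szymanski, J. H. Williams. Noncanonical extensions of bottom-up parsing techniques. *SIAM J. Comput.* 5, 1976.
17. W. Thomas. A combinatorial approach to the theory of ω-automata. *Inform. Control* 48, 1981.
18. T. Wilke. Classifying discrete temporal properties. STACS 1999.
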